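\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\G}{\Gamma}
\newcommand{\SI}{\Sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\w}{\mathrm{w}}
\newcommand{\pin}{\mathrm{pin}^-}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Dimers on surfaces and the sign of an odd subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cimasoni's Pfaffian formula for the dimer partition function of a graph embedded in a closed
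surface, orientable or not. The sign with which a dimer configuration enters the Pfaffian extends to all spanning
subgraphs with odd degrees. One computation in an exterior algebra shows how this sign changes along a closed curve, and
the formula follows by summing over homology classes. Neither $\pin$ structures nor drawings in the plane are needed. The
version of the formula involving Brown invariants is a corollary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A dimer configuration on a finite graph $\G$ is a set of edges covering each vertex exactly once. Given positive edge
weights $\w(e)$, the partition function of the dimer model is
\[
Z=\sum_D\w(D),\qquad \w(D)=\prod_{e\in D}\w(e),
\]
where $D$ runs over the dimer configurations. Kasteleyn \cite{Ka1,Ka2} expressed $Z$ as a Pfaffian when $\G$ is planar, and
announced that $4^g$ Pfaffians suffice in genus $g$. This was proved by Galluccio and Loebl \cite{GL} and by Tesler
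\cite{Te}, whose method also covers non-orientable surfaces. Developing an observation of Kuperberg \cite{Ku}, Cimasoni and
Reshetikhin \cite{CR} indexed the Pfaffians by spin structures and identified the coefficients as Arf invariants. Cimasoni
\cite{Ci} then treated all closed surfaces by means of $\pin$ structures, and arrived at the following closed formula.

Let $\G$ be embedded in a closed connected surface $\SI$ so that all faces are open discs. Write $\SI$ as $\SI_g$,
$\SI_g\#\R P^2$ or $\SI_g\#\K$, with $\SI_g$ orientable of genus $g$ and $\K$ the Klein bottle. Take simple closed curves
$\alpha_1,\dots,\alpha_{2g}$ representing a basis of $H_1(\SI_g;\Z_2)$. In the second case, complete them with a curve
$\beta_1$ generating $H_1(\R P^2;\Z_2)$, and in the third with curves $\beta_1,\beta_2$ generating $H_1(\K;\Z_2)$. The
$\beta_\ell$ are simple, disjoint from each other and from the $\alpha_j$, and all curves are transverse to $\G$. To an
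orientation $K$ of $\G$ corresponds a weighted skew-adjacency matrix $A^K$, in which the edges meeting
$\bigcup_\ell\beta_\ell$ an odd number of times carry a factor $i=\sqrt{-1}$. For $\eps\in\{0,1\}^{2g}$, let $K_\eps$ be $K$
with each edge reversed once for each of its crossings with an $\alpha_j$ such that $\eps_j=1$. Let $K'_\eps$ be $K_\eps$
reversed in the same way along $\beta_1$.

\begin{thmintro}[{\cite[Theorems 3.9 and 6.3]{Ci}}]
Let $K$ be a Kasteleyn orientation, normalized as in Section~\ref{sub:main}. If $\SI=\SI_g$ or $\SI_g\#\R P^2$, then
\[
Z=\frac{1}{2^{g}}\Big|\sum_{\eps\in\{0,1\}^{2g}}(-1)^{\sum_{j<k}\eps_j\eps_k\,\alpha_j\cdot\alpha_k}
\big(\re\Pf(A^{K_\eps})+\im\Pf(A^{K_\eps})\big)\Big|.
\]
If $\SI=\SI_g\#\K$, then
\[
Z=\frac{1}{2^{g}}\Big|\sum_{\eps\in\{0,1\}^{2g}}(-1)^{\sum_{j<k}\eps_j\eps_k\,\alpha_j\cdot\alpha_k}
\big(\im\Pf(A^{K_\eps})+\re\Pf(A^{K'_\eps})\big)\Big|.
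\]
\end{thmintro}

The aim of this note is to prove this theorem directly from the definition of the Pfaffian.

Earlier proofs of such formulae follow one of two routes. The geometric one \cite{CR,Ci} builds a vector field or a framing
from an orientation and a dimer configuration, extends it over the faces, and converts it into a quadratic form by
theorems of Johnson \cite{Jo} and Kirby--Taylor \cite{KT}. The combinatorial one \cite{Te} draws the graph in the plane with
crossings, and proves that for a suitable orientation the sign of a configuration is the parity of its number of crossings.
Loebl and Masbaum \cite[Section 2]{LM} gave a short derivation of the orientable formula which takes this theorem of Tesler
as its input. Elementary self-contained arguments are also known for the plane \cite{Ka2,Sp}, for the M\"obius strip
\cite{CP}, and for the terminal graphs of the Ising model on any surface \cite{Ph}.

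We use neither route. Instead, we enlarge the set of dimer configurations to the set of all subgraphs having odd degree at
every vertex. This larger set is an affine space over the cycles of $\G$, so one can move around in it by adding one closed
curve at a time. The sign of a dimer configuration extends to it, and a single lemma (Lemma~\ref{lemma:curve}) gives the
effect of adding a curve. Applied to the faces, the lemma shows that the Kasteleyn condition makes the sign a function of
the homology class. Applied to a basis of curves, it shows that the coefficient of $\w(D)$ in the relevant combination of
Pfaffians is the sum of this function over all classes, which does not depend on $D$. The argument needs no reference
configuration, no orientation cover and no Euler characteristic count, and it does not rely on the planar case.

Several ingredients have antecedents. Norine \cite{No} passed from perfect matchings to $T$-joins, of which odd subgraphs are
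an instance, in his study of crossing parities. Our sign is the usual comparison between two ways of orienting a graph with
odd valences, familiar from Kontsevich's graph complexes \cite{CV}. It is also an odd-degree analogue of the Grassmann
integral of Gu and Wen \cite{GW}. Gaiotto and Kapustin \cite{GK} showed that this integral is a quadratic refinement of the
intersection form, Kobayashi \cite{Ko} extended it to unoriented manifolds using factors $\pm i$, and Tata \cite{Ta}
interpreted it in terms of loops. The factors $i$ in $A^K$ come from \cite{Te,Ci}, and shifting the variable in a Gauss sum
is a standard device, used in this context in \cite{LM}. What we add is the observation that the sign of odd subgraphs is
all that the dimer formula requires.

\medskip

Section~\ref{sec:sign} defines the sign of an odd subgraph. Section~\ref{sec:Kast} contains the main lemma and its
consequences for Kasteleyn orientations. The theorem is proved in Section~\ref{sec:Pf}. In Section~\ref{sec:pin}, on which
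the proof does not depend, we deduce the other Pfaffian formula of \cite{Ci}, whose coefficients are Brown invariants.

\section{Dimers and Pfaffians: extending the sign}
\label{sec:sign}

\subsection{The matrix}

Let $\G\subset\SI$ be as above; loops and multiple edges are allowed. Since $Z=0$ when the number of vertices is odd, we
assume that it is even, and call the vertices $1,\dots,2n$. Chains, cochains and homology have coefficients in $\Z_2$, and
a set of edges is regarded as a 1-chain. Put $b=\dim H_1(\SI)$. We shall use two facts about $H_1(\SI)$: it is the space of
1-cycles of $\G$ modulo the span of the face boundaries, and its intersection form is non-degenerate.

Choose a local orientation of $\SI$ at each vertex. Near that vertex, the words left, right and clockwise refer to this
choice. Set $\omega(e)=0$ if the local orientations at the two ends of the edge $e$ agree along $e$, and $\omega(e)=1$
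otherwise. The functions $\omega$ obtained in this way are the cocycles representing the first Stiefel--Whitney class, as
in \cite{Ci}. For a walk or a set of edges $C$, the integer $\omega(C)$ is the sum of the $\omega(e)$, with multiplicities.

Let $K$ be any orientation of the edges. The matrix $A^K=(a_{jk})$ is built by letting each edge $e$ directed from $j$ to
$k$ contribute $i^{\omega(e)}\w(e)$ to $a_{jk}$, and the opposite to $a_{kj}$. By the definition of the Pfaffian,
\begin{equation}
\label{equ:Pf}
\Pf(A^K)=\sum_D\sgn^K(D)\,i^{\omega(D)}\,\w(D),
\end{equation}
where $\sgn^K(D)$ is the signature of the permutation of the vertices that lists the tail and the head of each edge of $D$
in turn. For a 1-cochain $\phi$, we write $K+\phi$ for $K$ reversed on the edges with $\phi(e)=1$. For a walk $C$, we write
$n^K(C)$ for the number of its steps that go against $K$.

\subsection{The sign of an odd subgraph}

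An \emph{odd subgraph} is a set of edges having odd degree at every vertex of $\G$. Dimer configurations are examples. Odd
subgraphs always exist: pair off the vertices, join each pair by a path, and add these paths modulo 2. They form an affine
space over the space of 1-cycles.

Thicken $\G$ into a union of small discs $B_v$ around the vertices and of bands along the edges. A \emph{strand} is an arc
running through a band from end to end, parallel to the edge. An \emph{odd system} is a finite set of disjoint strands with
an odd number of endpoints on each circle $\partial B_v$. We view an odd subgraph as an odd system by intersecting it with
the bands.

Given an odd system $x$, take its endpoints as the generators of an exterior algebra over $\C$. Let $W_v$ be the product of
the endpoints on $\partial B_v$ in clockwise order. \emph{As their number is odd, $W_v$ does not depend on the starting
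point.} To a strand along $e$, directed by $K$ from $p$ to $q$, attach the factor $i^{\omega(e)}pq$. These factors have even
degree, so they are central. We define the \emph{sign} $s^K(x)\in\{\pm1,\pm i\}$ by
\begin{equation}
\label{equ:def}
\prod_{\text{strands of }x}i^{\omega(e)}\,pq\;=\;s^K(x)\;W_1W_2\cdots W_{2n}.
\end{equation}
For a dimer configuration each $W_v$ is a single generator, so $s^K(D)=\sgn^K(D)\,i^{\omega(D)}$. Reversing an edge negates
the factors of its strands. Hence, for odd subgraphs $x$,
\begin{equation}
\label{equ:basic}
\Pf(A^K)=\sum_Ds^K(D)\,\w(D)\qquad\text{and}\qquad s^{K+\phi}(x)=(-1)^{\phi(x)}s^K(x).
\end{equation}

\begin{lemma}
\label{lemma:mod2}
An odd system has the same sign as the odd subgraph formed by the edges that carry an odd number of its strands.
\end{lemma}
\begin{proof}
It suffices to show that two neighbouring strands in the band of an edge $e$ can be deleted. Let them be directed from $p$
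to $q$ and from $p'$ to $q'$, with $p'$ following $p$ clockwise. At the other end of the band, the clockwise order is $q',q$
if $\omega(e)=0$, and $q,q'$ if $\omega(e)=1$. The two strands contribute to the left-hand side of \eqref{equ:def} the factor
\[
(-1)^{\omega(e)}\,pq\,p'q'=
\begin{cases}
(pp')(q'q)&\text{if }\omega(e)=0,\\
(pp')(qq')&\text{if }\omega(e)=1.
\end{cases}
\]
The same two central blocks appear on the right-hand side, so they can be removed from both.
\end{proof}

\section{Curves and Kasteleyn orientations}
\label{sec:Kast}

\subsection{Adding a curve}

By a \emph{curve} we mean an oriented simple closed curve $\gamma\subset\SI$ that avoids the vertices and is transverse to
$\G$. For a 1-chain $x$, let $\gamma\cdot x\in\Z_2$ count the crossings of $\gamma$ with the edges of $x$. This number is
unchanged by isotopies of $\gamma$ that avoid the vertices.

We say that $\gamma$ \emph{follows} a closed walk $C=(e_1,\dots,e_r)$, $r\ge1$, if such an isotopy turns $\gamma$ into a
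succession of strands along $e_1,\dots,e_r$, disjoint from $\G$, joined by arcs in the discs $B_v$. We call these arcs
\emph{chords}. The walk may repeat vertices and edges, and it is homologous to $\gamma$. Any curve with non-zero homology
class follows some walk: push it away from a point in each face, and straighten it in the bands.

Fix such a position of $\gamma$, and let $m(\gamma)$ be the number of chords that have the vertex on their left. Thus
$m(\gamma)=0$ means that $\gamma$ runs immediately to the left of $C$ at each vertex. Put
\[
\kappa^K(\gamma)=(-1)^{n^K(C)+m(\gamma)+1}\,i^{\omega(C)}.
\]

\begin{lemma}
\label{lemma:curve}
Let $K$ be any orientation, and let $\gamma$ be a curve following $C$. Then every odd subgraph $x$ satisfies
\[
s^K(x+C)=\kappa^K(\gamma)\,(-1)^{\gamma\cdot x}\,s^K(x).
\]
\end{lemma}
\begin{proof}
Add the strands of $\gamma$ to those of $x$. The result is an odd system, whose sign is $s^K(x+C)$ by
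Lemma~\ref{lemma:mod2}. We compare the two sides of \eqref{equ:def} for this system with those for $x$.

Let $\gamma$ run through its $k$-th strand from $p_k$ to $q_k$. The left-hand side is multiplied by
$(-1)^{n^K(C)}i^{\omega(C)}$ and by
\[
p_1q_1\,p_2q_2\cdots p_rq_r=-(q_1p_2)(q_2p_3)\cdots(q_rp_1).
\]
The pairs in brackets are the endpoints of the chords.

We now extract these pairs from the product $W_1\cdots W_{2n}$, one at a time. For a chord of $B_v$ going from $q$ to $p$,
read $W_v$ starting at $q$:
\[
W_v=q\,U\,p\,U'=(-1)^{|U|}\,(qp)\,UU'.
\]
Here $U$ is the product of the $|U|$ points lying to the left of the chord. The word $UU'$ is the clockwise product of the
remaining points, whose number is still odd, so the procedure can be repeated. Since $\gamma$ is simple, every other chord
has both endpoints in $U$ or neither. Thus only the endpoints of $x$ matter for the parity of $|U|$.

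A half-edge of $x$ at $v$ crosses the chord an odd number of times exactly when it reaches $\partial B_v$ on the side of the
chord opposite to $v$. If $v$ is on the right, $|U|$ therefore has the parity of the number of crossings of the chord with
$x$. If $v$ is on the left, $|U|$ has the other parity, because $x$ has odd degree at $v$. So extracting all the pairs
produces the sign $(-1)^{\gamma\cdot x+m(\gamma)}$ and leaves the product $W_1\cdots W_{2n}$ of $x$. Comparing the two sides
gives the result.
\end{proof}

\subsection{Kasteleyn orientations}

Orient a face $f$ arbitrarily, and let $\partial f$ be its counterclockwise boundary walk. Call a corner of $f$
\emph{negative} if the orientation of $f$ differs there from the local orientation at the vertex. Let $t(f)$ be the number
of steps of $\partial f$ that join two negative corners. The orientation $K$ is \emph{Kasteleyn} if
\[
n^K(\partial f)+t(f)\quad\text{is odd for every face }f.
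\]
Reversing the orientation of $f$ changes this number, modulo 2, by the number of sign changes around $f$, which is even.
This is the definition of \cite[Section 4.1]{Ci}, where an oriented face is described as a face of the orientation cover,
and a negative corner as a vertex labelled $-$. If the local orientations come from an orientation of $\SI$, it is
Kasteleyn's classical condition.

Let $\gamma_f$ be a curve inside $f$, parallel to $\partial f$. It misses $\G$, follows $\partial f$, and has the vertex on its
left precisely at the negative corners. The steps of $\partial f$ with $\omega=1$ are those joining a negative corner to a
positive one. Counting the ends of steps at negative corners gives $2m(\gamma_f)=2t(f)+\omega(\partial f)$. Hence
$\kappa^K(\gamma_f)=(-1)^{n^K(\partial f)+t(f)+1}$, and Lemma~\ref{lemma:curve} reads
\begin{equation}
\label{equ:face}
s^K(x+\partial f)=(-1)^{n^K(\partial f)+t(f)+1}\,s^K(x).
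\end{equation}
Let $\HH$ be the set of odd subgraphs modulo sums of face boundaries. It is an affine space over $H_1(\SI)$. By
\eqref{equ:face}, \emph{$K$ is Kasteleyn if and only if $s^K$ descends to a function on $\HH$.}

The existence of Kasteleyn orientations \cite[Theorem 4.3]{Ci} also follows from \eqref{equ:face}. Two orientations are
called \emph{equivalent} if they differ by a coboundary, that is, by reversals of all the edges at some vertices.

\begin{proposition}
\label{prop:exist}
Kasteleyn orientations exist, and $H^1(\SI)$ acts freely and transitively on their equivalence classes. The parities of
$n^K$ on closed walks representing a basis of $H_1(\SI)$ can be prescribed at will.
\end{proposition}
\begin{proof}
Take any orientation and any odd subgraph, and apply \eqref{equ:face} to all the faces in turn. Since $\sum_f\partial f=0$, we
come back to the same subgraph, so the Kasteleyn condition fails at an even number of faces. Reversing the edges crossed by
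a dual path between two such faces corrects both and affects no other. This yields a Kasteleyn orientation $K$.
The other statements follow from $n^{K+\phi}(C)\equiv n^K(C)+\phi(C)\pmod 2$, which shows in particular that $K+\phi$ is
Kasteleyn exactly when $\phi$ is a cocycle.
\end{proof}

\section{The Pfaffian formula}
\label{sec:Pf}

\subsection{The formula for an arbitrary basis}

Let $\gamma_1,\dots,\gamma_b$ be curves representing a basis of $H_1(\SI)$ and following walks $C_1,\dots,C_b$. Let $K$ be a
Kasteleyn orientation. For $\delta\in\{0,1\}^b$, put $\gamma_\delta=\sum_j\delta_j\gamma_j$ and $C_\delta=\sum_j\delta_jC_j$. Let
$K_\delta$ be $K$ reversed on the edges $e$ with $\gamma_\delta\cdot e=1$. Finally, set
\[
c_\delta=(-1)^{\sum_{j<k}\delta_j\delta_k\,\gamma_j\cdot\gamma_k}\prod_j\kappa^K(\gamma_j)^{\delta_j}
\qquad\text{and}\qquad G^K=\sum_{x\in\HH}s^K(x).
\]

\begin{theorem}
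\label{thm:general}
We have $\sum_\delta c_\delta\Pf(A^{K_\delta})=G^KZ$ and $|G^K|=2^{b/2}$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lemma:curve} successively to the curves $\gamma_j$ with $\delta_j=1$. As
$\gamma_k\cdot C_j=\gamma_j\cdot\gamma_k$, we get for every odd subgraph $x$
\begin{equation}
\label{equ:shift}
s^K(x+C_\delta)=c_\delta\,(-1)^{\gamma_\delta\cdot x}\,s^K(x)=c_\delta\,s^{K_\delta}(x).
\end{equation}
When $\delta$ varies, $x+C_\delta$ visits each element of $\HH$ once. Therefore $\sum_\delta c_\delta\,s^{K_\delta}(x)=G^K$,
whatever $x$ is. Take $x=D$, multiply by $\w(D)$ and sum over the dimer configurations. By \eqref{equ:basic}, this is the first
equality. For the second one, \eqref{equ:shift} gives
\[
|G^K|^2=\sum_{x\in\HH}\overline{s^K(x)}\,\sum_\delta s^K(x+C_\delta)
=\sum_\delta c_\delta\sum_{x\in\HH}(-1)^{\gamma_\delta\cdot x}=2^b,
\]
because the last inner sum vanishes for $\delta\neq0$, the intersection form being non-degenerate.
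\end{proof}

\subsection{Proof of the main theorem}
\label{sub:main}

We first spell out the normalization, which is that of \cite{Ci}. The local orientations are those of an orientation of
$\SI\setminus\bigcup_\ell\beta_\ell$, so that $\omega(e)$ is the parity of the number of crossings of $e$ with
$\bigcup_\ell\beta_\ell$. Each curve $\gamma\in\{\alpha_j,\beta_\ell\}$ comes with a closed walk $C_\gamma$ having $\gamma$
immediately on its left; in our terms, $\gamma$ follows $C_\gamma$ and $m(\gamma)=0$. The walk $C_{\alpha_j}$ avoids the curves
$\beta_\ell$, and $C_{\beta_\ell}$ crosses their union once. Thus $\omega(C_{\alpha_j})=0$ and $\omega(C_{\beta_\ell})=1$. The
Kasteleyn orientation $K$ is required to make every $n^K(C_\gamma)$ odd, which is possible by Proposition~\ref{prop:exist}.
These conditions give
\begin{equation}
\label{equ:norm}
\kappa^K(\alpha_j)=1\qquad\text{and}\qquad\kappa^K(\beta_\ell)=i.
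\end{equation}

Apply Theorem~\ref{thm:general} to the basis $\{\alpha_j,\beta_\ell\}$, and split $\delta$ accordingly as $(\eps,\eta)$. Each
$\beta_\ell$ is disjoint from the other curves, so
\[
Z=\frac1{2^{b/2}}\Big|\sum_\eps(-1)^{\sum_{j<k}\eps_j\eps_k\,\alpha_j\cdot\alpha_k}\,S_\eps\Big|,
\qquad\text{where}\quad S_\eps=\sum_\eta i^{\sum_\ell\eta_\ell}\Pf(A^{K_{(\eps,\eta)}}).
\]
Reversing an orientation along all the $\beta_\ell$ reverses exactly the edges with $\omega(e)=1$, and so conjugates the
matrix. Write $P=\Pf(A^{K_\eps})$ and $P'=\Pf(A^{K'_\eps})$.
\begin{itemize}
\item If $\SI=\SI_g$, then $b=2g$, and $S_\eps=P=\re P+\im P$ since $P$ is real.
\item If $\SI=\SI_g\#\R P^2$, then $b=2g+1$, and $S_\eps=P+i\overline P=(1+i)(\re P+\im P)$.
\item If $\SI=\SI_g\#\K$, then $b=2g+2$, and $S_\eps=P+iP'+i\overline{P'}-\overline P=2i(\im P+\re P')$.
\end{itemize}
In each case the constant factor has modulus $2^{b/2-g}$, and the theorem follows.\qed

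\begin{remark}
The walks entered only through \eqref{equ:norm}. For any walks followed by the curves, $\omega(C_{\alpha_j})$ is even and
$\omega(C_{\beta_\ell})$ is odd, so \eqref{equ:norm} can be achieved by Proposition~\ref{prop:exist}. Hence there is no
restriction on the way the curves meet $\G$.
\end{remark}

\begin{example}
Let $\G\subset\R P^2$ be a projective line made of two vertices and two edges $e_0,e_1$, and let $\beta_1$ be a nearby line
crossing it once, in $e_1$. The only face has boundary $e_0e_1e_0e_1$ and $t(f)=1$, so every orientation is Kasteleyn. The
normalization asks that both edges start at the same vertex. Then $\Pf(A^K)=\pm(\w(e_0)+i\,\w(e_1))$, and the theorem gives
$Z=\w(e_0)+\w(e_1)$.
\end{example}

\section{The formula in terms of pin$^-$ structures}
\label{sec:pin}

A \emph{quadratic enhancement} is a map $q\colon H_1(\SI)\to\Z_4$ with $q(h+h')=q(h)+q(h')+2\,h\cdot h'$. Any two of them
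differ by $2\phi$ for a unique $\phi\in H^1(\SI)$. The Brown invariant $\Br(q)\in\Z_8$ is defined by
\[
\sum_{h\in H_1(\SI)}i^{q(h)}=2^{b/2}\exp(i\pi/4)^{\Br(q)}.
\]
Kirby and Taylor \cite{KT} give an $H^1(\SI)$-equivariant bijection between quadratic enhancements and equivalence classes
of $\pin$ structures on $\SI$. We use it only to read a sum over the former as a sum over the latter.

Let $K$ be a Kasteleyn orientation and $D_0$ a dimer configuration. Define $q=q^K_{D_0}\colon H_1(\SI)\to\Z_4$ by
\[
i^{q(h)}=s^K(D_0)/s^K(D_0+h).
\]

\begin{proposition}
\label{prop:q}
The map $[K]\mapsto q^K_{D_0}$ is an equivariant bijection from the classes of Kasteleyn orientations onto the quadratic
enhancements. If $C$ is an oriented simple cycle of $\G$, and $\ell(C)$ is the number of its vertices at which the dimer of
$D_0$ leaves $C$ to the left, then
\[
q^K_{D_0}([C])=2\big(n^K(C)+\ell(C)+1\big)+\omega(C\cap D_0)-\omega(C\setminus D_0).
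\]
\end{proposition}
\begin{proof}
By \eqref{equ:shift}, the ratio $s^K(x+h)/s^K(x)$ is multiplied by $(-1)^{h\cdot h'}$ when $x=D_0$ is replaced by $D_0+h'$.
This says that $q$ is a quadratic enhancement. By \eqref{equ:basic}, replacing $K$ by $K+\phi$ adds $2\phi$ to $q$, so the
first claim follows from Proposition~\ref{prop:exist}.

For the second, let $\gamma$ be a curve running along $C$, on its left at every vertex. It crosses the half-edges that leave
$C$ to the left, and it crosses once each edge of $C$ with $\omega(e)=1$, since left and right are exchanged there. Thus
$m(\gamma)=0$ and $\gamma\cdot D_0\equiv\ell(C)+\omega(C\cap D_0)$. Lemma~\ref{lemma:curve} gives
$-q([C])=2(n^K(C)+1+\gamma\cdot D_0)+\omega(C)$, which is the stated value modulo 4.
\end{proof}

These values determine $q^K_{D_0}$, and they are the ones by which \cite[Proposition 5.2]{Ci} characterizes the enhancement
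obtained there from a framing. So the following statement is \cite[Theorem 6.1]{Ci}.

\begin{theorem}
\label{thm:Brown}
For any dimer configuration $D_0$,
\[
Z=\frac{1}{2^{b/2}}\sum_{[K]}(-i)^{\omega(D_0)}\sgn^K(D_0)\,\exp(i\pi/4)^{\Br(q^K_{D_0})}\,\Pf(A^K),
\]
where $[K]$ runs over the classes of Kasteleyn orientations. Each term is independent of $D_0$ and of the representative $K$.
\end{theorem}
\begin{proof}
We have $(-i)^{\omega(D_0)}\sgn^K(D_0)=\overline{s^K(D_0)}$ and $\sum_hi^{q(h)}=s^K(D_0)\,\overline{G^K}$. The right-hand
side is therefore $2^{-b}\sum_{[K]}\overline{G^K}\Pf(A^K)$, term by term, and $D_0$ has disappeared. Reversing the edges at a
vertex negates the sign of every odd subgraph, hence both $G^K$ and $\Pf(A^K)$. This proves the last assertion.

Now fix $K$ and a basis of curves. The orientations $K_\delta$ represent each class once, by Proposition~\ref{prop:exist} and
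the non-degeneracy of the intersection form. Summing \eqref{equ:shift} over $x\in\HH$ gives $G^K=c_\delta\,G^{K_\delta}$. By
Theorem~\ref{thm:general},
\[
\sum_\delta\overline{G^{K_\delta}}\Pf(A^{K_\delta})=\overline{G^K}\sum_\delta c_\delta\Pf(A^{K_\delta})=|G^K|^2Z=2^bZ.\qedhere
\]
\end{proof}

One may choose the local orientations so that they agree along each edge of $D_0$, and the representatives so that
$\sgn^K(D_0)=1$. Writing $A^\xi$ for the matrix that then corresponds to a $\pin$ structure $\xi$, we obtain
\[
Z=\frac1{2^{b/2}}\sum_{\xi\in\mathrm{Pin}^-(\SI)}\exp(i\pi/4)^{\Br(\xi)}\Pf(A^\xi).
\]

\end{document}
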